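\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\OL}{\mathcal O_L}
\newcommand{\OC}{\mathcal O_{\mathbb C_p}}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Xt}{\widetilde{\mathcal X}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
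\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Geometric Detection by a Liouville Argument]{Geometric Detection of Log Crystalline Local Systems by a Liouville Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yang proved that the log $F$-isocrystal of a geometrically absolutely irreducible log crystalline local system is absolutely irreducible, and that any log crystalline local system can be recovered geometrically from its log $F$-isocrystal, taken up to constant twist.
We give a simpler proof of this theorem in the same generality.
It rests on a Liouville property: on the universal Kummer \'etale cover, a period of a flat line bundle is either zero or invertible.
The proof uses no class field theory, unit-root correspondence, overconvergence, or crystalline direct image theorem.
For completeness we also deduce their finiteness theorem.
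\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finite extension $K$ of $\Qp$, and denote its valuation ring by $\mathcal O_K$ and its residue field by $k$.
Throughout, $X$ is a smooth proper $\mathcal O_K$-scheme such that $X_K$ is geometrically connected, and $D$ is a relative simple normal crossings divisor on $X$.
Following \cite{LY}, we use $(\mathcal X,\mathcal D)$, $(\mathcal X_K,\mathcal D_K)$ and $(\mathcal X_k,\mathcal D_k)$ for the $p$-adic completion, the rigid generic fiber and the special fiber of this pair, and a superscript $\circ$ for the complement of the boundary.
We fix $\overline K=\Qpb\subset\Cp$, and $L$ always denotes a finite extension of $\Qp$ inside $\Qpb$.

Crystalline local systems over a ramified base are treated by Guo and Reinecke in \cite{GR}, and their logarithmic counterparts by Inoue in \cite{Ino25}.
In the latter theory, a log crystalline $L$-local system $\mathbb L$ on $\mathcal X_K^\circ$ has an associated log $F$-isocrystal $\mathcal E_{\mathbb L}$ on $(\mathcal X_k,\mathcal D_k)$ with coefficients in $L$; see Section~\ref{sec:loc}.
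A log $F$-isocrystal is \emph{constant} when it comes from $\Spec k$.
A local system is \emph{geometrically absolutely irreducible} when, with $p$ inverted, it is absolutely irreducible on $\mathcal X_{\Cp}^\circ$.

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[{Liu--Yang \cite[Theorem~1.1]{LY}}]\label{thm:main}
The following hold for log crystalline $L$-local systems $\mathbb L$, $\mathbb L_1$, $\mathbb L_2$ on $\mathcal X_K^\circ$.
\begin{enumerate}
\item
Geometric absolute irreducibility of $\mathbb L$ implies irreducibility of the log $F$-isocrystal $\mathcal E_{\mathbb L}\otimes_L\Qpb$.
\item
If $\mathcal E_{\mathbb L_1}\otimes_L\Qpb\simeq(\mathcal E_{\mathbb L_2}\otimes_L\Qpb)\otimes C$, where $C$ is constant of rank one with coefficients in $\Qpb$, then $\mathbb L_1$ and $\mathbb L_2$ become isomorphic $L$-local systems on $\mathcal X_{\Cp}^\circ$.
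\end{enumerate}
\end{theorem}

The difficulty lies in (1), because a subobject $\mathcal E'$ of $\mathcal E_{\mathbb L}\otimes_L\Qpb$ is in general not associated with a sub-local system.
Liu and Yang construct an auxiliary crystalline local system that realizes a constant twist of $\det\mathcal E'$.
For this they use Abe's theorem that rank-one overconvergent $F$-isocrystals have finite order up to twist \cite{Abe18}, Kedlaya's full faithfulness theorem \cite{Ked07}, the unit-root correspondence \cite{Crew}, and the direct image theorem of \cite{GR}.
They then apply a period comparison to an exterior power of $\mathbb L$, and find a sub-local system as a closed point of a linear section of a Grassmannian.

We construct no auxiliary local system and use none of these four results.
Let $s$ and $r$ be the ranks of $\mathcal E'$ and $\mathbb L$.
On the universal pro-finite Kummer \'etale cover of $\mathcal X_{\Cp}$, the periods of $\mathcal E'$ form a rank-$s$ subbundle of the trivial bundle $\mathbb B_{\dR}^r$.
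The maximal minors of this inclusion are sections of a line bundle that comes from a flat one.
We show that such a section is either zero or a generator, just as for a flat line bundle on a compact Riemann surface (Proposition~\ref{prop:liouville}).
Hence one minor is invertible and the subbundle is trivial.
Its global sections then form a geometric subrepresentation of dimension $s$ over $B_{\dR}$.

Apart from the foundations recalled in Sections~\ref{sec:loc} and~\ref{sec:periods}, the argument has two inputs.
One is the primitive comparison theorem, in degree zero and with constant coefficients; this is a special case of the theorem that underlies the period comparison in \cite{LY}.
The other is the classical fact that a numerically trivial line bundle on a proper variety over a finite field is torsion.

Liu and Yang apply Theorem~\ref{thm:main} to a finiteness problem.
Call a rank-one local system \emph{geometrically constant} when it is given by a character of $G_K=\operatorname{Gal}(\overline K/K)$.

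\begin{theorem}[{\cite[Theorem~1.2]{LY}}]\label{thm:finite}
Fix $L$ and $r\geq1$.
Up to isomorphism and twisting by geometrically constant rank-one $\OL$-local systems, $\mathcal X_K^\circ$ carries only finitely many geometrically absolutely irreducible log crystalline $\OL$-local systems of rank $r$.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.3]{LY}}]\label{cor:det}
Only finitely many isomorphism classes of such local systems have a prescribed determinant.
\end{corollary}

Our deduction of these two statements follows \cite{LY} and relies, as it does there, on the theorems of Kedlaya \cite{Ked07} and Abe--Esnault \cite{AE}.
We claim no novelty for that part.

Earlier finiteness and irreducibility results, in the Fontaine--Faltings range, are due to Krishnamoorthy--Yang--Zuo \cite{KYZ1,KYZ2}.
From \cite{LY} we keep the idea of studying the determinant of a subobject through its de Rham periods, as well as the outline of the proof of Theorem~\ref{thm:main}(2).
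That bundles with numerically flat reduction give geometric representations is a theorem of Deninger and Werner \cite{DW}.
Its treatment by pro-finite \'etale covers, on which all functions are constant, is due to W\"urthen \cite{Wue}; see also Heuer \cite{Heu}.
Proposition~\ref{prop:liouville} is a logarithmic $\mathbb B_{\dR}$-variant of these ideas, which we prove directly from a single congruence modulo $p$.
Yang and Zuo \cite[\S4]{YZ} use a related principle, the triviality of degree-zero subbundles of trivial bundles, to produce geometric subrepresentations over $\Cp$ from the $p$-adic Simpson correspondence.

Section~\ref{sec:loc} recalls the definitions, and Section~\ref{sec:periods} sets up period sheaves with coefficients.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:detection}.
Section~\ref{sec:finiteness} contains the proofs of Theorem~\ref{thm:finite} and Corollary~\ref{cor:det}.

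\section{Log crystalline local systems}\label{sec:loc}

Our definitions are those of \cite{LY}.
Log $F$-isocrystals on $(\mathcal X_k,\mathcal D_k)$ are the locally free ones of \cite[Definition~3.4]{Ino25}, and may also be regarded as convergent log $F$-isocrystals \cite[Appendix~A]{KP22}.
By Dwork's trick, such an object $\mathcal E$ extends uniquely to $\mathcal X\otimes\mathbb Z/p$.
Its value on the thickening $\mathcal X$ is a vector bundle $E$ on $\mathcal X_K$ with an integrable logarithmic connection \cite[Proposition~3.26]{Ino25}, whose residues are nilpotent \cite[Remark~7.1.4]{Ked07}.
A horizontal map between bundles with nilpotent residues has locally free kernel and cokernel \cite[\S3.2]{Ked07}.
Thus a subobject of $\mathcal E$ gives a subbundle of $E$.

An object with \emph{coefficients in $L$} is a log $F$-isocrystal with a $\Qp$-linear action of $L$.
Its \emph{rank} is the rank of $E$ over $\mathcal O_{\mathcal X_K}\otimes_{\Qp}L$.
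This rank is constant, since Frobenius permutes the factors of $K_0\otimes_{\Qp}L$ transitively, where $K_0=W(k)[1/p]$.
The category with coefficients in $\Qpb$ is the $2$-colimit over all $L$, so any finite collection of its objects and morphisms is defined over a single $L$.

Give $\mathcal X_K$ and $\mathcal X_{\Cp}$ the log structures defined by the boundary.
Local systems over $\Zp$ on $\mathcal X_K^\circ$ extend uniquely to Kummer \'etale local systems on $\mathcal X_K$ \cite[Corollary~6.3.4]{DLLZ23a}.
A $\Zp$-local system $\mathbb T$ is \emph{log crystalline} when, for some log $F$-isocrystal $\mathcal E$, there is a Frobenius-equivariant isomorphism
\begin{equation}\label{eq:crys}
\mathbb T\otimes_{\Zp}\mathbb B_{\crys}\simeq\mathbb B_{\crys}(\mathcal E)
\end{equation}
on the pro-Kummer \'etale site of $\mathcal X_K$ \cite[Definition~4.18(1)]{Ino25}.
The same term applies to an $\OL$-local system $\mathbb T$ with this property, and to $\mathbb L=\mathbb T[1/p]$.
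In that case $\mathcal E$ has a unique $L$-action making \eqref{eq:crys} $L$-linear \cite[Proposition~4.22]{Ino25}, and this defines $\mathcal E_{\mathbb L}$.
The construction commutes with enlarging $L$.

Choose a geometric point $\bar x$ of $\mathcal X_{\Cp}^\circ$.
The profinite fundamental groups
\[
H=\pi_1^{\et}(\mathcal X_{\Cp}^\circ,\bar x)\subset\Gamma=\pi_1^{\et}(\mathcal X_K^\circ,\bar x)
\]
satisfy $\Gamma/H=G_K$, and we identify $\mathbb L$ with the representation $\mathbb L_{\bar x}$ of $\Gamma$.

\section{Period realizations and coefficients}\label{sec:periods}

From now on, period sheaves are taken on the pro-Kummer \'etale site of $\mathcal X_{\Cp}$.
Let $t$ be the usual uniformizer of $B_{\dR}^+$, and embed $\Qpb$ in $B_{\dR}^+$ in the canonical way.

\subsection{Period sheaves and the universal cover}
We recall the basic properties of the sheaves involved from \cite[\S5.4]{DLLZ23a} and \cite[\S2.2]{DLLZ23b}.
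The sheaf of $\OC$-algebras $\Oh^+$ is $p$-torsion-free and $p$-adically complete, and $\Oh^+/p=\mathcal O^+/p$.
The sheaf $\Oh=\Oh^+[1/p]$ is reduced, because its values on a basis of the site are perfectoid algebras.
The sheaf of $B_{\dR}^+$-algebras $\mathbb B_{\dR}^+$ is $t$-torsion-free and $t$-adically complete, with $\mathbb B_{\dR}^+/t=\Oh$ and $\mathbb B_{\dR}^+[1/t]=\mathbb B_{\dR}$.

Let $\Xt=\varprojlim Y$, where $Y$ runs over the pointed connected finite Kummer \'etale covers of $\mathcal X_{\Cp}$.
These correspond to the pointed connected finite \'etale covers of $\mathcal X_{\Cp}^\circ$ \cite[\S\S4.2 and~4.6]{DLLZ23a}, so $\Xt$ is an $H$-torsor over $\mathcal X_{\Cp}$.
In particular, $H$ acts functorially on $H^0(\Xt,\mathcal F)$ for every sheaf $\mathcal F$ on our site.
Since $\Xt$ is quasi-compact and quasi-separated, $H^0(\Xt,-)$ commutes with inverting $p$ or $t$, and
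$H^0(\Xt,\mathcal O^+/p)=\varinjlim H^0(Y_{\ket},\mathcal O^+/p)$; see \cite[\S5.1]{DLLZ23a}.

We use the following case of the primitive comparison theorem \cite[Theorem~6.2.1]{DLLZ23a}, which is the logarithmic form of \cite[Theorem~5.1]{Sch13}:
if $Y$ is a connected, proper, log smooth fs log adic space over $\Cp$, then the cokernel of $\OC/p\to H^0(Y_{\ket},\mathcal O^+/p)$ is killed by the maximal ideal of $\OC$.
Fix $\varpi\in\OC$ with $\varpi^2=p$.
Passing to the limit over $Y$, we obtain
\begin{equation}\label{eq:primitive}
\varpi\cdot H^0(\Xt,\Oh^+/p)\subset\OC/p.
\end{equation}

\subsection{The period lattice of a log \texorpdfstring{$F$}{F}-isocrystal}
Let $\mathcal E$ be a log $F$-isocrystal.
On a log affinoid perfectoid object with associated pair $(R,R^+)$, the sheaf $\mathbb B_{\crys}(\mathcal E)$ is obtained by evaluating $\mathcal E$ on the log PD-thickening $A_{\crys}(R^+)\to R^+/p$ and extending scalars \cite[Construction~4.17]{Ino25}.
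Extending scalars along $A_{\crys}(R^+)[1/p]\to\mathbb B_{\dR}^+(R,R^+)$ instead gives a locally finite projective $\mathbb B_{\dR}^+$-module $\mathbb B_{\dR}^+(\mathcal E)$.

Now suppose that $\mathcal E$ has coefficients in a field $L$ containing $K$.
Using the multiplication maps $K\otimes_{\Qp}L\to L$ and $L\otimes_{\Qp}\Qpb\to\Qpb$, we put
\[
E_L=E\otimes_{K\otimes_{\Qp}L}L,
\qquad
\mathbb M(\mathcal E)=\mathbb B_{\dR}^+(\mathcal E)\otimes_{L\otimes_{\Qp}\Qpb}\Qpb .
\]
These are direct summands of $E$ and $\mathbb B_{\dR}^+(\mathcal E)$, functorial in $\mathcal E$.
The first is a vector bundle on $\mathcal X_L$ of the same rank as $\mathcal E$, and it inherits an integrable logarithmic connection with nilpotent residues.

\begin{lemma}\label{lem:M}
Assume that $K\subset L$.
\begin{enumerate}
\item
There is a natural isomorphism $\mathbb M(\mathcal E)/t\simeq E_L\otimes_{\mathcal O_{\mathcal X_L}}\Oh$.
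The module $\mathbb M(\mathcal E)$ is locally free, and for a subobject $\mathcal E'\subset\mathcal E$ the map $\mathbb M(\mathcal E')\to\mathbb M(\mathcal E)$ is locally a split injection.
\item
If $C$ is constant of rank one, then $\mathbb M(\mathcal E\otimes_LC)\simeq\mathbb M(\mathcal E)$.
\item
If $\mathbb L$ is a log crystalline $L$-local system, then $\mathbb M(\mathcal E_{\mathbb L})[1/t]\simeq\mathbb L\otimes_L\mathbb B_{\dR}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The crystal property, applied to the maps of log PD-thickenings $A_{\crys}(R^+)\to R^+\leftarrow\mathcal O_{\mathcal X}$, gives $\mathbb B_{\dR}^+(\mathcal E)/t\simeq E\otimes\Oh$.
Passing to summands yields the isomorphism in (1).
By $t$-adic completeness, any lift of a local basis of $\mathbb M(\mathcal E)/t$ is a local basis of $\mathbb M(\mathcal E)$.
As $E'_L$ is a subbundle of $E_L$, the rest of (1) follows.

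The value of $C$ on any thickening is the base change of one free $K_0\otimes_{\Qp}L$-module of rank one.
A generator of this module gives (2).
For (3), extend scalars in \eqref{eq:crys} to $\mathbb B_{\dR}$ and pass to summands.
\end{proof}

\section{Geometric detection and recovery}\label{sec:detection}

We first show that a power of a flat line bundle is trivial modulo $p$.
Together with \eqref{eq:primitive}, this gives the Liouville property, from which Theorem~\ref{thm:main} follows by linear algebra.

\subsection{Flat line bundles}

\begin{lemma}\label{lem:flat}
Let $L\supset K$, and let $N$ be a line bundle on $\mathcal X_L$ that admits an integrable connection without poles.
Then, for some $m\geq1$, the bundle $N^{\otimes m}$ comes from a line bundle $\mathcal N$ on $X_{\OL}$ that is trivial modulo $p$.
\end{lemma}

\begin{proof}
By GAGA, $N$ and its connection are algebraic.
Since $X_{\OL}$ is regular, $N$ extends to a line bundle $\mathcal N_0$ on it.
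After embedding $\Qpb$ in $\mathbb C$, flatness shows that the rational first Chern class of $N$ is zero.
By comparison with \'etale cohomology and smooth proper base change, $c_1(\mathcal N_0)$ vanishes in $H^2_{\et}(X_{\bar k},\mathbb Q_\ell(1))$ for $\ell\neq p$.
Hence $\mathcal N_0$ has degree zero on every curve in $X_{\bar k}$.

A numerically trivial line bundle on a proper scheme over a field has a positive power in $\Pic^0$ \cite[Exp.~XIII, Th\'eor\`eme~4.6]{SGA6}, and $\Pic^0$ has only finitely many points over a finite field.
So a positive power of $\mathcal N_0$ is trivial on the special fiber of $X_{\OL}$.
This power has transition functions congruent to $1$ modulo a uniformizer of $\OL$.
For large $a$, their $p^a$-th powers are congruent to $1$ modulo $p$.
\end{proof}

\subsection{The Liouville property}

\begin{proposition}[Liouville property]\label{prop:liouville}
Let $N$ be as in Lemma~\ref{lem:flat}, and let $\mathbb P$ be an invertible $\mathbb B_{\dR}^+$-module with $\mathbb P/t\simeq N\otimes\Oh$.
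\begin{enumerate}
\item
Every nonzero element of $H^0(\Xt,\mathbb P[1/t])$ generates $\mathbb P[1/t]$ on $\Xt$.
\item
We have $H^0(\Xt,\mathbb B_{\dR})=B_{\dR}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $u$ be a nonzero section.
As $\mathbb P$ is $t$-torsion-free and $t$-adically separated, we may multiply $u$ by a power of $t$ and assume that it is a section of $\mathbb P$ whose reduction $\bar u\in H^0(\Xt,N\otimes\Oh)$ is nonzero.
By completeness, $u$ generates $\mathbb P$ as soon as $\bar u$ generates $N\otimes\Oh$.
Take $m$ and $\mathcal N$ from Lemma~\ref{lem:flat}, and put $\mathcal N^+=\mathcal N\otimes\Oh^+$.
It suffices to show that $v=\bar u^{\otimes m}$ generates $N^{\otimes m}\otimes\Oh=\mathcal N^+[1/p]$.

Since $\Oh$ is reduced, $v\neq0$.
After multiplying by a power of $\varpi$, we may likewise assume that $v$ is a section of $\mathcal N^+$ but not of $\varpi\mathcal N^+$.
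Then $\varpi v$ is nonzero modulo $p$.
Let $e$ be a global generator of $\mathcal N^+/p$.
By \eqref{eq:primitive},
\[
\varpi v\equiv ce\pmod p
\qquad\text{for some }c\in\OC,
\]
and necessarily $|c|>|p|$.
Locally, lift $e$ to a generator $\tilde e$ of $\mathcal N^+$.
Then
\[
\varpi v=c\Bigl(1+\frac pc\,g\Bigr)\tilde e
\]
for a local section $g$ of $\Oh^+$.
The factor in parentheses is a unit, because $|p/c|<1$ and $\Oh^+$ is $p$-adically complete.
Hence $v$ generates $\mathcal N^+[1/p]$.

(2) Let $f\in H^0(\Xt,\Oh^+)$.
By \eqref{eq:primitive}, we can write $\varpi f=c_0+\varpi(\varpi f_1)$ with $c_0\in\OC$ and $f_1\in H^0(\Xt,\Oh^+)$.
Iterating gives $\varpi f=\sum_i c_i\varpi^i\in\OC$.
Thus $H^0(\Xt,\Oh)=\Cp$.
It follows that any $f\in H^0(\Xt,\mathbb B_{\dR}^+)$ has the form $b_0+tf_1$ with $b_0\in B_{\dR}^+$ and $f_1\in H^0(\Xt,\mathbb B_{\dR}^+)$.
Iterating again gives $f=\sum_ib_it^i\in B_{\dR}^+$.
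Now invert $t$.
\end{proof}

\subsection{Proof of the detection and recovery theorem}
For a log $F$-isocrystal $\mathcal E$ with coefficients in $L\supset K$, consider the $B_{\dR}$-linear representation
\[
\mathbf V(\mathcal E)=H^0\bigl(\Xt,\mathbb M(\mathcal E)[1/t]\bigr)
\]
of $H$.
A log crystalline $L$-local system $\mathbb L$ is constant on $\Xt$.
Therefore Lemma~\ref{lem:M}(3) and Proposition~\ref{prop:liouville}(2) give an $H$-equivariant isomorphism
\begin{equation}\label{eq:V}
\mathbf V(\mathcal E_{\mathbb L})\simeq\mathbb L_{\bar x}\otimes_LB_{\dR}.
\end{equation}
The right-hand side does not change when the coefficient field is enlarged.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part \textup{(1)}.}
Let $r$ be the rank of $\mathbb L$, and let $\mathcal E'$ be a subobject of $\mathcal E_{\mathbb L}\otimes_L\Qpb$ of rank $s>0$.
We must show that $s=r$.
Enlarge $L$ so that it contains $K$ and the subobject is defined over it.
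Put $\mathbb M'=\mathbb M(\mathcal E')$.
By Lemma~\ref{lem:M}, a basis of $\mathbb L_{\bar x}$ gives a locally split injection
\[
\mathbb M'[1/t]\hookrightarrow\mathbb B_{\dR}^r
\qquad\text{on }\Xt.
\]
Its $s\times s$ minors are elements of $H^0(\Xt,(\det\mathbb M')^{-1}[1/t])$, and they are not all zero.

The reduction of $(\det\mathbb M')^{-1}$ modulo $t$ is $(\det E'_L)^{-1}\otimes\Oh$.
The residues of $\det E'_L$ are traces of nilpotent endomorphisms, so its connection has no poles.
By Proposition~\ref{prop:liouville}(1), a nonzero minor is therefore a generator.
This means that the corresponding coordinate projection $\mathbb M'[1/t]\to\mathbb B_{\dR}^s$ is an isomorphism on $\Xt$.
By Proposition~\ref{prop:liouville}(2) and \eqref{eq:V},
\[
\mathbf V(\mathcal E')\subset\mathbb L_{\bar x}\otimes_LB_{\dR}
\]
is an $H$-stable subspace of dimension $s$.
On the other hand, the image of $H$ spans $\End_L(\mathbb L_{\bar x})$ by Burnside's theorem, so $\mathbb L_{\bar x}\otimes_LB_{\dR}$ is irreducible.
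Hence $s=r$.

\medskip
\noindent\emph{Part \textup{(2)}.}
Put $V_i=(\mathbb L_i)_{\bar x}$.
Choose a finite extension of $L$ that contains $K$ and over which $C$ and the given isomorphism are defined.
Applying Lemma~\ref{lem:M}(2) and \eqref{eq:V} over this extension, we find that $V_1\otimes_LB_{\dR}\simeq V_2\otimes_LB_{\dR}$ as representations of $H$.

We conclude by the usual Noether--Deuring argument.
Equivariance is a system of $L$-linear equations, so the isomorphism lies in $\Hom_{L[H]}(V_1,V_2)\otimes_LB_{\dR}$.
The determinant with respect to fixed bases is thus a nonzero polynomial on $\Hom_{L[H]}(V_1,V_2)$.
Since $L$ is infinite, it is nonzero at some $L$-point, and so $V_1|_H\simeq V_2|_H$.
\end{proof}

\section{Finiteness}\label{sec:finiteness}

This section follows \cite[\S\S3, 5 and~6]{LY}.

\subsection{Lattices and twists}

\begin{lemma}\label{lem:lattices}
Let $V$ be a continuous finite-dimensional $L$-representation of $\Gamma$ whose restriction to $H$ is absolutely irreducible.
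\begin{enumerate}
\item
Any continuous $L$-representation $V'$ of $\Gamma$ with $V'|_H\simeq V|_H$ is the twist of $V$ by a continuous character $G_K\to\OL^\times$.
\item
Up to scaling, $V$ contains only finitely many $\Gamma$-stable $\OL$-lattices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Schur's lemma, $\chi=\Hom_{L[H]}(V,V')$ is a continuous one-dimensional representation of $\Gamma/H=G_K$, and evaluation is a $\Gamma$-isomorphism $V\otimes_L\chi\to V'$.
As $G_K$ is compact, $\chi$ takes values in $\OL^\times$.

(2) Fix a stable lattice $\Lambda_0$.
By Burnside's theorem, the image $A$ of $\OL[H]$ in $\End_{\OL}(\Lambda_0)$ contains $p^n\End_{\OL}(\Lambda_0)$ for some $n$.
Any stable lattice $\Lambda$ can be scaled so that it lies in $\Lambda_0$ and contains a primitive vector $v$ of $\Lambda_0$.
Then $p^n\Lambda_0\subset Av\subset\Lambda\subset\Lambda_0$, which leaves finitely many possibilities.
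\end{proof}

\subsection{Proof of the finiteness theorem}
We quote two results.
\begin{enumerate}
\item[(K)]
Restriction to $\mathcal X_k^\circ$ is an equivalence from convergent log isocrystals with nilpotent residues on $(\mathcal X_k,\mathcal D_k)$ to overconvergent isocrystals with unipotent monodromy along $\mathcal D_k$ \cite[Theorem~6.4.5]{Ked07}.
\item[(AE)]
Up to constant rank-one twists, there are only finitely many irreducible overconvergent $F$-isocrystals on $\mathcal X_k^\circ$ with coefficients in $\Qpb$, of rank $r$, and with ramification bounded by a given effective divisor supported on $\mathcal D_k$ \cite[Corollary~4.3]{AE}.
Here ramification is measured on an $\ell$-adic companion, which exists after a constant twist \cite[Theorem~4.2]{AE}.
\end{enumerate}
The paper \cite{AE} uses $K_0$-linear coefficients and the $f$-th power of Frobenius, where $|k|=p^f$.
This makes no difference.
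For $L\supset K_0$, the decomposition $K_0\otimes_{\Qp}L\simeq L^f$ splits an $F$-isocrystal in our sense into $f$ summands, which Frobenius permutes cyclically.
Retaining the summand on which the two actions of $K_0$ agree is a rank-preserving tensor equivalence between the two conventions.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathbb T$ be one of the local systems in question.
Put $\mathbb L=\mathbb T[1/p]$ and $\mathcal E=\mathcal E_{\mathbb L}\otimes_L\Qpb$, and let $\mathcal E^\dagger$ be the overconvergent restriction of $\mathcal E$.
A subobject of $\mathcal E^\dagger$ again has unipotent monodromy.
By (K), it extends to a subobject of $\mathcal E$, together with its Frobenius and its coefficient action.
So $\mathcal E^\dagger$ is irreducible by Theorem~\ref{thm:main}(1).

Since $\mathcal E^\dagger$ has a logarithmic extension, it is tame on every curve \cite[\S1.2]{AE}.
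The same is then true of its companion; see the proof of \cite[Proposition~2.8]{AE}.
Its ramification is thus bounded by $\mathcal D_k$.
By (AE) and the full faithfulness in (K), the objects $\mathcal E$ fall into finitely many classes up to constant twist.
By Theorem~\ref{thm:main}(2), the representations $\mathbb L_{\bar x}|_H$ fall into finitely many isomorphism classes.

Choose one $\mathbb L$ for each of these classes.
By Lemma~\ref{lem:lattices}(1), every $\mathbb T$ has a geometrically constant twist that is a stable lattice in one of the chosen local systems.
By Lemma~\ref{lem:lattices}(2), such lattices form finitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
If $\mathbb T$ and $\mathbb T\otimes\chi$ have the same determinant, then $\chi^r=1$.
There are only finitely many continuous characters $G_K\to\mu_r(L)$, because $K$ has only finitely many extensions of degree at most $r$.
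Hence each of the finitely many twist classes in Theorem~\ref{thm:finite} contains only finitely many local systems with the prescribed determinant.
\end{proof}

\end{document}
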